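\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{On the $K$-theory of coordinate axes and Tate cohomology of cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent
Fix a perfect field $k$ of characteristic $p>0$ and an integer $d\geq 1$. Put
\[
A=k[x_1,\dots,x_d]/(x_ix_j)_{i\neq j},\qquad I=(x_1,\dots,x_d),
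\]
so that $A$ is the ring of functions on the union of the $d$ coordinate axes and $I$ is the ideal of the origin. Speirs \cite{Spe} determined the relative groups $K_q(A,I)$. We give a shorter proof of his theorem, which treats all primes at once, and we correct one case of its statement.

The answer is phrased in terms of words $w=w_1\dots w_m$ in the letters $x_1,\dots,x_d$. Call $w$ \emph{reduced} if $w_i\neq w_{i+1}$ for $i<m$, and \emph{cyclically reduced} if moreover $w_m\neq w_1$. (In \cite{Spe} the latter are the words with no cyclic repetitions.) A \emph{cyclic word} is an orbit of words under rotation, and its \emph{period} is the size of the orbit. Let $\cyc_d(s)$ be the number of cyclically reduced cyclic words whose length and period both equal $s$. Given $q\in\ZZ$ and $m'\geq1$, define $t=t(p,q,m')$ by
\[
p^{t-1}m'\leq q<p^tm'\quad\text{if } m'\leq q,\qquad\qquad t=0\quad\text{if } m'>q.
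\]
This is the number called $t_{ev}$ in \cite{Spe} for even $q$, and $t_{od}$ for odd $q$. We write $W_n(k)=W(k)/p^n$ for the $p$-typical Witt vectors of length $n\geq0$.

\begin{theorem}\label{thm:main}
In the following products $m'$ runs over positive integers prime to $p$.
\begin{enumerate}
\item If $p$ is odd, then
\[
K_q(A,I)\cong\prod_{m'\equiv q\ (2)}\ \prod_{\substack{s'\mid m'\\ s'\equiv q\ (2)}}\ \prod_{0\leq u\leq t}W_{t-u}(k)^{\oplus\cyc_d(p^us')}.
\]
\item If $p=2$ and $q$ is even, then
\[
K_q(A,I)\cong\prod_{m'}\ \prod_{s'\mid m'}\ \prod_{1\leq u\leq t}W_{t-u}(k)^{\oplus\cyc_d(2^us')}.
\]
\item If $p=2$ and $q$ is odd, then
\[
K_q(A,I)\cong\prod_{m'\leq q}\ \prod_{s'\mid m'}k^{\oplus\cyc_d(s')}.
\]
\end{enumerate}
\end{theorem}

\noindent
Parts (1) and (2) are as stated by Speirs. In case (3), the arXiv version of \cite{Spe} has no bound on $m'$ and has a further product over $0\leq v\leq t_{ev}$. That formula is false as printed. For $d\geq3$ it makes $K_1(A,I)$ infinite, since $\cyc_d(3)>0$, whereas this group vanishes (Remark~\ref{rem:checks}). Part (3) is the corrected statement.

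All three parts come from a single formula. Let $L_m$ be the free abelian group on the cyclically reduced words of length $m$. Let a generator $\tau$ of the cyclic group $C_m$ act on it by
\[
\tau(w_1\dots w_m)=(-1)^{m-1}\,w_mw_1\dots w_{m-1}.
\]

\begin{theorem}\label{thm:tate}
For every prime $p$ and every integer $q$,
\[
K_q(A,I)\cong\bigoplus_{q<m\leq pq}W(k)\otimes_\ZZ\hat H^{m-q}(C_m,L_m).
\]
\end{theorem}

Before \cite{Spe}, the group $K_2$ had been found by Dennis and Krusemeyer \cite{DK}, the case $d=2$ by Hesselholt \cite{Hes}, and the analogue in characteristic zero by Geller, Reid and Weibel \cite{GRW}. We know of two earlier treatments of general $d$ in characteristic $p$. Speirs describes the pieces of a cyclic bar construction by induced representation spheres and invokes the Segal conjecture. He then finds $\TC^-$ and $\TP$ by an induction through Tate spectral sequences, followed by an extension problem. Riggenbach \cite{Rig}, who also allows perfectoid base rings, starts from the same spaces and trivializes the representation spheres. He then calculates $\THH(k)^{hC_{p^n}}$, $\THH(k)^{tC_{p^n}}$ and the maps between them. Both need a separate analysis at $p=2$.

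None of these steps occurs below. Two connectivity estimates show that $\TC_q$ is the sum of the weight pieces of $\TP_q$ in the range $q<m\leq pq$, so $\TC^-$ never has to be calculated. The weight $m$ piece of $\TP$ is obtained by flat base change from a mixed complex with two terms. Its two differentials are $1-\tau$ and the norm, which is why Tate cohomology appears.

Several ingredients are borrowed. The decomposition by cyclic words comes from \cite{GRW,Hes,Spe}, and Lemma~\ref{lem:chains} is a chain-level counterpart of the geometric descriptions in \cite{Hes,Spe}. We prove it directly, using the Koszul complex \cite{Pri}. From Hesselholt and Nikolaus \cite{HN} we take the observation that only the mixed complex of the cyclic bar construction matters, and also the treatment of the Frobenius, which goes back to \cite[Lemma 9.1]{HM}. The two ranges of Lemma~\ref{lem:ranges} play a part in \cite{Spe,HN}, and Sulyma \cite{Sul} singles out a similar range of weights for truncated polynomial algebras. The base change in Proposition~\ref{prop:TP} is an elementary instance of the comparison between $\TP$ and the periodic cyclic homology of a lift, for which see \cite{PV}.

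\subsection{Overview}
Section~\ref{sec:reduction} passes from $K$-theory to $\TC$. Section~\ref{sec:THH} finds the mixed complex. Section~\ref{sec:TP} deduces $\TP$ and proves the two estimates, and Section~\ref{sec:TC} proves both theorems. The results we quote are stated where they are first needed. They are general facts about $K$-theory, $\THH$ and cyclic homology, and the proof uses no result of \cite{Spe} or \cite{Rig}.

\section{Reduction to topological cyclic homology}\label{sec:reduction}

\noindent
We use excision in the following form \cite[Theorem B]{LT}, which builds on work of Corti\~nas, Geisser--Hesselholt and Dundas--Kittang. If a ring map $R\to S$ carries an ideal $J$ isomorphically onto an ideal of $S$, then the cyclotomic trace identifies the fiber of $K(R,J)\to K(S,J)$ with the fiber of $\TC(R,J)\to\TC(S,J)$. Here $\TC$ is integral topological cyclic homology.

Apply this to the normalization $A\to\prod_jk[x_j]$ and the ideal $I$. Both $K$ and $\THH$ preserve finite products, and $K(k[x_j],(x_j))\simeq0$ because $k$ is regular \cite[\S6]{Qui}. Therefore
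\begin{equation}\label{eq:KTC}
K(A,I)\simeq\TC(X),\qquad X=\operatorname{fib}\Bigl(\THH(A,I)\to\prod_j\THH(k[x_j],(x_j))\Bigr).
\end{equation}

Let $\TT$ be the circle group. Suppose that $Z$ is a bounded below spectrum with $\TT$-action whose homotopy groups are killed by $p$. Then $Z^{h\TT}$, $Z_{h\TT}$ and hence $Z^{t\TT}$ are $p$-complete, so $Z^{t\TT}\simeq(Z^{tC_p})^{h\TT}$ by \cite[Lemma II.4.2]{NS}. If $Z$ is cyclotomic, its Frobenius $Z\to Z^{tC_p}$ thus induces a map $\varphi\colon Z^{h\TT}\to Z^{t\TT}$, and by \cite[Corollary 1.5]{NS} there is a fiber sequence
\begin{equation}\label{eq:NS}
\TC(Z)\longrightarrow Z^{h\TT}\xrightarrow{\ \varphi-\can\ }Z^{t\TT}.
\end{equation}

Write $T=\THH(k)$ and $W=W(k)$. We need three standard consequences of B\"okstedt periodicity; see \cite[\S IV.4]{NS} and \cite[Proposition 6.2]{BMS}.
\begin{enumerate}
\item[(T1)] $\pi_*T^{t\TT}\cong W[\sigma^{\pm1}]$ with $|\sigma|=2$.
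\item[(T2)] On homotopy groups, the Frobenius $T\to T^{tC_p}$ is the localization of the polynomial ring $\pi_*T\cong k[\mu]$, $|\mu|=2$, at $\mu$. Its fiber therefore has homotopy only in degrees $\leq-3$.
\item[(T3)] There is a $\TT$-equivariant map of $\mathbb E_\infty$-rings $\ZZ\to T$, with trivial action on $\ZZ$. It comes from $\tau_{\geq0}\TC(\mathbb F_p)\simeq\ZZ_p$.
\end{enumerate}

\section{$\THH$ and chains on the cyclic bar construction}\label{sec:THH}

\subsection{The weight decomposition}
The ring $A$ is the pointed monoid algebra of $\Pi=\{0,1\}\cup\{x_j^e : 1\leq j\leq d,\ e\geq1\}$. Let $Y$ be the cyclic bar construction of $\Pi$. Apart from the base point, its $n$-simplices are the tuples $(a_0,\dots,a_n)$ of non-zero elements of $\Pi$. The face $d_i$ multiplies $a_i$ and $a_{i+1}$ for $i<n$, and $d_n(a_0,\dots,a_n)=(a_na_0,a_1,\dots,a_{n-1})$. A tuple with a zero entry stands for the base point.

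We recall two facts that hold for any pointed monoid. First, after $p$-fold edgewise subdivision the $C_p$-action on $Y$ is simplicial, and repeating a tuple $p$ times defines a homeomorphism $\Delta\colon Y\to Y^{C_p}$ \cite[\S\S1--2]{BHM}. Second, there is an equivalence $\THH(A)\simeq T\otimes Y$, natural in the monoid, under which the Frobenius is the composite
\begin{equation}\label{eq:frob}
T\otimes Y\xrightarrow{\ \varphi\otimes\Delta\ }T^{tC_p}\otimes Y^{C_p}\longrightarrow(T\otimes Y^{C_p})^{tC_p}\longrightarrow(T\otimes Y)^{tC_p}.
\end{equation}
See \cite[Theorem 7.1]{HM}, and \cite[\S\S IV.2--3]{NS} or \cite[\S1]{HN} for this formulation.

A simplex $(a_0,\dots,a_n)$ \emph{spells} the word obtained by writing out its entries in order, with $1$ read as the empty word. A cyclic structure map either preserves this word up to rotation or gives the base point. So $Y=\bigvee_\omega Y_\omega$, where $\omega$ runs over cyclic words, and $\Delta$ carries $Y_\omega$ into $Y_{\omega^p}$.

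Call $\omega$ \emph{mixed} if it contains two different letters. The empty word, the non-empty words in a single letter, and the mixed words split $\THH(A)$ into three cyclotomic summands. The first is $\THH(k)$, and the second maps by an equivalence to the product in \eqref{eq:KTC}. Hence $X$ is equivalent to the third:
\[
X\simeq\bigoplus_{m\geq1}X_m,\qquad X_m=T\otimes Y_m,\qquad Y_m=\bigvee_{\omega\text{ mixed of length }m}Y_\omega .
\]
The map $\Delta$ identifies $Y_m$ with $Y_{pm}^{C_p}$, so the Frobenius is made up of maps $X_m\to X_{pm}^{tC_p}$. A simplex is non-degenerate when $a_1,\dots,a_n\neq1$. Thus $Y_m$ is a finite complex of dimension at most $m$.

\subsection{The chains on $Y_\omega$}
Let $\cC(\omega)$ be the reduced normalized chain complex of $Y_\omega$. Its basis is the set of non-degenerate simplices that spell a word in $\omega$. It carries the differential $b=\sum(-1)^id_i$ and Connes' operator \cite[\S2.1]{Lod}
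\[
B(a_0,\dots,a_n)=\sum_{i=0}^n(-1)^{ni}(1,a_i,\dots,a_n,a_0,\dots,a_{i-1}).
\]
For a cyclically reduced $\omega$ of length $m$, let $L_\omega\subset L_m$ be the span of the words in $\omega$. Put $N=1+\tau+\dots+\tau^{m-1}$.

\begin{lemma}\label{lem:chains}
Let $\omega$ be a mixed cyclic word of length $m$.
\begin{enumerate}
\item If $\omega$ is cyclically reduced, then $\cC(\omega)$ consists of one copy of $L_\omega$ in each of the degrees $m$ and $m-1$. The operators between them are $b=1-\tau$ and $B=N$.
\item Otherwise $\cC(\omega)$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No entry of a simplex can be a higher power of a letter. So the basis consists of the simplices $(1,w_1,\dots,w_m)$ and $(w_1,\dots,w_m)$ with $w\in\omega$. Cyclically adjacent letters have product zero. Hence $b$ kills the simplices of the second kind, and
\[
b(1,w_1,\dots,w_m)=(w_1,\dots,w_m)+(-1)^m(w_m,w_1,\dots,w_{m-1}).
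\]
This is $1-\tau$. The formula for $B$ gives $N$.

(2) For a word $y=y_1\dots y_n$ write $[a\,|\,y]$ for the simplex $(a,y_1,\dots,y_n)$. Let $\cD\subset\cC(\omega)$ be the span of those $[a\,|\,y]$ for which $y$ is reduced. The inner faces $d_1,\dots,d_{n-1}$ vanish on $\cD$ and the outer faces $d_0,d_n$ preserve it, so it is a subcomplex. We show that $\cC(\omega)/\cD$ and $\cD$ are acyclic.

The quotient has as basis the simplices for which the word $y$ spelled by $(a_1,\dots,a_n)$ is not reduced. Give it the finite filtration by the length of $a_0$. The outer faces increase this length, and the inner faces preserve both $a_0$ and $y$. So the associated graded complex is a direct sum over pairs $(a_0,y)$. The basis of a summand is the set of ways to cut $y$ into powers of letters, and the differential erases cuts. Choose a place in $y$ between two equal letters. The simplices with no cut there span a subcomplex, and erasing that cut maps the remaining simplices bijectively onto them. The summand is therefore the cone of an isomorphism, and is acyclic.

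Now suppose that $\cD\neq0$, and let $[a\,|\,y]$ be any of its basis elements. Since $y$ is reduced, all pairs of equal, cyclically adjacent letters of $\omega$ lie in one maximal run $x^\ell$ of a single letter. This run consists of $a$ together with, possibly, the first and the last letter of $y$. As $\omega$ is mixed and not cyclically reduced, it is the orbit of $x^\ell v$, where $\ell\geq2$ and $v$ is a non-empty reduced word that neither begins nor ends with $x$. No other run has length $\geq2$, so $x$, $\ell$ and $v$ depend only on $\omega$. It follows that $\cD$ has exactly four basis elements, and its differential is
\[
\begin{tikzcd}[row sep=0.3em, column sep=2.5em]
 & {[x^{\ell-1}\,|\,vx]} \arrow[dr] & \\
{[x^{\ell-2}\,|\,xvx]} \arrow[ur] \arrow[dr] & & {[x^\ell\,|\,v]} \\
 & {[x^{\ell-1}\,|\,xv]} \arrow[ur] &
\end{tikzcd}
\]
with every coefficient equal to $\pm1$. Such a complex $\ZZ\to\ZZ^2\to\ZZ$ is acyclic.
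\end{proof}

In particular, the reduced homology of $Y_m$ lies in degrees $m-1$ and $m$, and so $X_m$ is $(m-1)$-connective.

\section{Periodic topological cyclic homology, weight by weight}\label{sec:TP}

\noindent
Put $\TC^-_q(m)=\pi_q(X_m^{h\TT})$ and $\TP_q(m)=\pi_q(X_m^{t\TT})$. We calculate the second group, and then compare the first with it.

\begin{proposition}\label{prop:TP}
There is an isomorphism $\TP_q(m)\cong W\otimes_\ZZ\hat H^{m-q}(C_m,L_m)$. In particular, $\TP_q(m)=0$ if $p\nmid m$.
\end{proposition}

\begin{proof}
The $\TT$-Tate construction on the chains of a cyclic set is computed by the periodic $(b,B)$-complex; see \cite{Jon}, or \cite[Theorem 2.1]{Hoy} for this formulation. Cyclically reduced words are mixed. So by Lemma~\ref{lem:chains}, the groups $\pi_*(\ZZ\otimes Y_m)^{t\TT}$ are the homology of
\[
\cdots\xrightarrow{\ N\ }L_m\xrightarrow{\ 1-\tau\ }L_m\xrightarrow{\ N\ }L_m\xrightarrow{\ 1-\tau\ }\cdots,
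\]
where the source of $1-\tau$ sits in the degrees congruent to $m$ modulo $2$. This is the standard complex for Tate cohomology. Thus $\pi_q(\ZZ\otimes Y_m)^{t\TT}\cong\hat H^{m-q}(C_m,L_m)$.

By (T3) we have $X_m\simeq T\otimes_\ZZ(\ZZ\otimes Y_m)$. For any $\ZZ$-module spectrum $M$ with $\TT$-action, the unit of $T$ and the action of $\pi_0T^{t\TT}=W$ give a natural map
\[
W\otimes_\ZZ\pi_*(M^{t\TT})\longrightarrow\pi_*\bigl((T\otimes_\ZZ M)^{t\TT}\bigr).
\]
Since $W$ is flat over $\ZZ$, both sides take cofiber sequences to long exact sequences. For $M=\ZZ$ we get a map of graded rings $W[\beta^{\pm1}]\to W[\sigma^{\pm1}]$, with $|\beta|=2$, by (T1). It is the identity in degree $0$ and sends $\beta$ to a unit, so it is an isomorphism.

By the five lemma, the map is an isomorphism for every $M$ built from $\ZZ$ by finitely many shifts and cones. This includes $\ZZ\otimes Y_m$. Indeed, its Postnikov tower has at most two layers. These are shifts of finitely generated abelian groups, on which $\TT$ acts trivially because $B\TT$ is simply connected.

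The last assertion holds because $m$ kills the Tate cohomology of $C_m$.
\end{proof}

\begin{lemma}\label{lem:ranges}
\leavevmode
\begin{enumerate}
\item If $m>q$, then $\can\colon\TC^-_q(m)\to\TP_q(m)$ is an isomorphism.
\item If $m\leq q$, then $\varphi\colon\TC^-_q(m)\to\TP_q(pm)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fiber of $\can$ is $\Sigma(X_m)_{h\TT}$, which is $m$-connective.

(2) By \eqref{eq:frob}, the Frobenius $X_m\to X_{pm}^{tC_p}$ is the composite
\[
T\otimes Y_m\xrightarrow{\ \varphi\otimes\Delta\ }T^{tC_p}\otimes Y_{pm}^{C_p}\longrightarrow(T\otimes Y_{pm}^{C_p})^{tC_p}\longrightarrow(T\otimes Y_{pm})^{tC_p}.
\]
The second map is an equivalence because $Y_{pm}^{C_p}$ is a finite complex. The third is an equivalence because $Y_{pm}/Y_{pm}^{C_p}$ consists of finitely many free $C_p$-cells, and $(T\otimes C_{p+})^{tC_p}\simeq0$. The fiber of the composite is therefore $F\otimes Y_m$, where $F$ is the fiber in (T2). As $\dim Y_m\leq m$, it has homotopy only in degrees $\leq m-3$. The same bound holds for its homotopy $\TT$-fixed points, which form the fiber of $\varphi\colon X_m^{h\TT}\to X_{pm}^{t\TT}$.
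\end{proof}

\section{The $K$-groups of the coordinate axes}\label{sec:TC}

\begin{proof}[Proof of Theorem~\ref{thm:tate}]
The connectivity of $X_m$ tends to infinity with $m$, and homotopy orbits preserve connectivity. So the sum of the $X_m$ is also their product, and the same is true of their homotopy orbits. Consequently $X^{h\TT}$, $X^{tC_p}$ and $X^{t\TT}$ are the products of their weight pieces. On $\pi_q$, the map $\varphi-\can$ of \eqref{eq:NS} becomes
\[
f_q\colon\prod_{m\geq1}\TC^-_q(m)\longrightarrow\prod_{n\geq1}\TP_q(n),\qquad f_q(z)_n=\varphi(z_{n/p})-\can(z_n),
\]
where the first term is omitted if $p\nmid n$.

Fix $y$ in the target, and prescribe arbitrarily the components $z_m$ with $q<m\leq pq$. We claim that the equations $f_q(z)_n=y_n$ then have exactly one solution. There are three kinds of equation.
\begin{itemize}
\item If $n\leq pq$ and $p\nmid n$, the equation is vacuous, by Proposition~\ref{prop:TP}.
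\item If $n=pm$ with $m\leq q$, the equation determines $z_m$ from $z_{pm}$, by Lemma~\ref{lem:ranges}(2). These equations determine the $z_m$ with $m\leq q$, by descending induction.
\item If $n>pq$, the equation determines $z_n$ from $z_{n/p}$ (or outright, if $p\nmid n$), by Lemma~\ref{lem:ranges}(1). These equations determine the $z_n$ with $n>pq$, by ascending induction.
\end{itemize}
This proves the claim. So $f_q$ is surjective for every $q$, and its kernel projects isomorphically onto the prescribed components. By \eqref{eq:KTC}, \eqref{eq:NS} and Lemma~\ref{lem:ranges}(1),
\[
K_q(A,I)\cong\ker f_q\cong\bigoplus_{q<m\leq pq}\TC^-_q(m)\cong\bigoplus_{q<m\leq pq}\TP_q(m).
\]
Now apply Proposition~\ref{prop:TP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $L_m=\bigoplus_\omega L_\omega$. A cyclic word of length $m$ and period $s$ is a power of a unique cyclic word of length and period $s$, and one is cyclically reduced if and only if the other is. So for each $s\mid m$ there are $\cyc_d(s)$ summands of period $s$. Each is isomorphic to $\ZZ[\tau]/(\tau^s-\varepsilon)$, where $\varepsilon=(-1)^{(m-1)s}$.

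If $m\equiv s\pmod2$, then $\varepsilon=1$ and $N=\frac ms(1+\tau+\dots+\tau^{s-1})$. The element $1+\tau+\dots+\tau^{s-1}$ generates $\ker(1-\tau)$, and $\ker N=\im(1-\tau)$. The Tate cohomology of $L_\omega$ is thus $\ZZ/(m/s)$ in even degrees and $0$ in odd degrees.

Otherwise $m$ is even, $s$ is odd and $\varepsilon=-1$. Then $N=0$, and $1-\tau$ is injective with cokernel $\ZZ/2$. The Tate cohomology is $0$ in even degrees and $\ZZ/2$ in odd degrees.

In both cases $\hat H^{m-q}(C_m,L_\omega)$ vanishes unless $s\equiv q\pmod 2$, and Theorem~\ref{thm:tate} becomes
\begin{equation}\label{eq:explicit}
K_q(A,I)\cong\bigoplus_{q<m\leq pq}\ \bigoplus_{\substack{s\mid m\\ s\equiv q\ (2)}}(W/e)^{\oplus\cyc_d(s)},\qquad
e=\begin{cases}m/s& m\equiv q\ (2),\\ 2&m\not\equiv q\ (2).\end{cases}
\end{equation}

Only multiples of $p$ contribute, so write $m=p^tm'$ with $t\geq1$ and $p\nmid m'$. The condition $q<m\leq pq$ says that $p^{t-1}m'\leq q<p^tm'$. Hence each $m'\leq q$ prime to $p$ occurs exactly once, with $t=t(p,q,m')$, and no other $m'$ occurs. Write $s=p^us'$ with $s'\mid m'$ and $0\leq u\leq t$. Then $W/(m/s)=W_{t-u}(k)$.

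If $p$ is odd, then $W/2=0$, and the terms that remain are those with $m'\equiv s'\equiv q\pmod2$. If $p=2$ and $q$ is even, the condition on $s$ is $u\geq1$, and $e=m/s$. This gives (1) and (2), in which the factors with $m'>q$ are trivial because $t=0$. If $p=2$ and $q$ is odd, the condition on $s$ is $u=0$, and $W/e=W/2=k$. This gives (3).
\end{proof}

\begin{remark}\label{rem:checks}
Formula \eqref{eq:explicit} gives $K_2(A,I)\cong k^{\oplus d(d-1)/2}$, as in \cite{DK}. It also gives $K_1(A,I)=0$. The latter can be seen independently: by \cite{GW} the birelative $K_1$ of the normalization is $I/I^2\otimes_{k^d}\Omega^1_{k^d/k}$, which is zero.

Here is a second check on part (3). For the pointed monoid $\{0,1,x\}$ with $x^2=0$, the description in Lemma~\ref{lem:chains}(1) holds for every word $x^m$, with $s=1$. Relative $K$-theory again agrees with relative $\TC$, since $(x)$ is nilpotent. For $p=2$ and odd $q\geq 1$, our argument then gives one copy of $k$ for each odd $m'\leq q$, that is, $K_q(k[x]/(x^2),(x))\cong k^{\oplus(q+1)/2}$. This is the value found in \cite{HM}. A further product over $v$, as printed in the arXiv versions of \cite{Spe} and of \cite[Theorem 1.1]{Rig}, would not give it. The copies of $k$ in the weights $2^vm'$ are linked by the isomorphisms of Lemma~\ref{lem:ranges}, and at most one of them survives in $\TC_q$.
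\end{remark}

\end{document}
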